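# Completing Partial Latin Squares above the Evans Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1981, Smetaniuk proved the Evans conjecture: a partial Latin square of order $n$ with at most $n-1$ filled cells can be completed. The bound cannot be raised. The uncompletable squares with $n$ filled cells were classified in 1983, and those with $n+1$ in 1985. Two questions remained.

- (A) Which partial Latin squares with $n+k$ filled cells can be completed?
- (B) How many filled cells does it take to make the completion problem hard?

For large $n$ we answer (A) for all $k\le n-4$. A square with at most $2n-4$ filled cells is completable if and only if each row, column and symbol can be filled on its own. This fails with $2n-3$ cells. The answer to (B) is $(2+o(1))n$. Completability of a square with $2n+k$ filled cells, $k\le n/3$, can be decided in time $2^{O(\sqrt k)}\cdot n^{O(1)}$. With $2n+n^{\varepsilon}$ filled cells the problem is NP-complete for every $\varepsilon>0$.

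## 1 Introduction

A *partial Latin square* $P$ of order $n$ is an $n\times n$ array whose cells are empty or contain one of $n$ symbols, with no symbol repeated in a row or column. We write $|P|$ for the number of filled cells. The square is *completable* if its empty cells can be filled to give a Latin square. The following theorem was conjectured by Evans [11] in 1960.

**Theorem 1** (Smetaniuk [18], Andersen and Hilton [3]). *Every partial Latin square of order $n$ with at most $n-1$ filled cells is completable.*

Andersen and Hilton [3] also listed all uncompletable squares with $n$ filled cells, and Andersen [2] did the same for $n+1$ cells. To our knowledge, this is as far as the classification has gone.

> **Question 1:** Which partial Latin squares with $n+k$ filled cells are completable when $k\ge2$?

With no bound on $|P|$, Colbourn [8] proved that completability is NP-complete. We know of no earlier hardness result for $O(n)$ filled cells, and of no polynomial-time algorithm even for $n+2$ cells.

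> **Question 2:** At what number of filled cells does completability stop being decidable in polynomial time?

Call the rows, columns and symbols the *lines* of $P$. A line is *full* if it occurs in $n$ filled cells. A set of lines is *fillable* if $P$ extends to a partial Latin square in which all of them are full. If $P$ is completable, then every single line is fillable. Our answer to Question 1 is that the converse holds up to almost twice the Evans bound.

**Theorem 2.** *There is $n_0$ such that a partial Latin square of order $n\ge n_0$ with at most $2n-4$ filled cells is completable if and only if each of its lines is fillable.*

This describes the obstructions explicitly. A row with $f$ empty cells is not fillable exactly when there are a set $A$ of its empty columns and a set $B$ of its missing symbols such that $|A|+|B|=f+1$ and every symbol of $B$ occurs in every column of $A$. Columns and symbols are symmetric to rows. The bound $2n-4$ is best possible (Theorem 6).

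To go past $2n$ cells, we consider the following problem.

> **Sparse Completion** parameterized by $k$
>
> *Input:* An integer $k\ge0$ and a partial Latin square $P$, given as an $n\times n$ array, with $|P|\le 2n+k$.
>
> *Task:* Decide whether $P$ is completable.

**Theorem 3 (Main Theorem).** *For $k\le n/3$, Sparse Completion is solvable in deterministic time $2^{O(\sqrt k)}\cdot n^{O(1)}$.*

When $k>n/3$, exhaustive search takes time bounded by a function of $k$. So the problem is fixed-parameter tractable, and it is polynomial for up to $2n+O(\log^2 n)$ filled cells. In the other direction, it is NP-complete for $k\le n^\varepsilon$, for every fixed $\varepsilon>0$ (Theorem 7). The threshold in Question 2 is therefore $(2+o(1))n$.

Our results have two limitations. The constant $n_0$ comes from a decomposition theorem and is not explicit. Also, the algorithm decides completability and finds a filling of two lines that is guaranteed to extend, but it does not output the whole Latin square.

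**Related work.** Euler [10] characterized the fillability of one row by the Frobenius–König theorem and treated special cases of two rows. Kuhl and Schroeder [14] considered squares whose filled cells all lie in one row, one column or one symbol. For $n\notin\{3,4,5\}$, they proved that such a square is completable whenever these three lines can be filled together.

A different line of work bounds the number of filled cells in every line [1, 4, 5, 19]. We use the decomposition theorem of Barber, Kühn, Lo, Osthus and Taylor [4], which rests on a fractional result of Bowditch and Dukes [6]. Nenadov, Sudakov and Wagner [17], and De Vas Gunasekara and Horsley [9], applied such theorems to partial designs after first covering all edges at the vertices of low degree. Our Lemma 1 follows their method and is a tripartite analogue of a lemma in [9].

Finding disjoint matchings is known to be NP-hard in several forms; see Frieze [13] and Fon-Der-Flaass [12]. We prove directly the form that we need. Parameterization above a guaranteed bound goes back to Mahajan and Raman [15].

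## 2 Overview of the proof

We view filled cells as edge-disjoint triangles in $K_{n,n,n}$. A square with $O(n)$ cells is completable if every uncovered edge lies in linearly many uncovered triangles (Lemma 1). An edge can violate this only if its two ends together occur in nearly $n$ cells. When $|P|$ stays below $5n/2$ by a linear margin, two lines meet all such edges. This gives the structural result behind both theorems.

**Theorem 4.** *For every $\varepsilon>0$ and all sufficiently large $n$, the following holds. Given a partial Latin square $P$ of order $n$ with $|P|\le(5/2-\varepsilon)n$, one can find in polynomial time two lines $u,v$ such that $P$ is completable if and only if $\{u,v\}$ is fillable.*

It remains to study two lines. A row and a column interact in only one cell, so this case reduces to bipartite matching. Two rows require two edge-disjoint perfect matchings, and all the computational difficulty lies here.

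For Theorem 2, we show that any conflict between two lines costs at least $2n-3$ cells, unless some single line is already unfillable (Lemmas 2 and 3). For Theorem 3, we show that the two matchings need to be coordinated at only $O(\sqrt k+1)$ vertices (Lemma 4). At those vertices we use the random separation method of Cai, Chan and Chan [7], in derandomized form.

## 3 Preliminaries and classical theorems

**Notation.** The lines are the vertices of $K_{n,n,n}$, whose classes are the rows, the columns and the symbols. Two lines of the same class are *parallel*. A partial Latin square $P$ is a set of edge-disjoint triangles, and a Latin square is a triangle decomposition. All definitions are symmetric in the three classes.

An edge is *used* if it lies in a triangle of $P$, and *free* otherwise. The *load* $\ell(x)$ is the number of triangles of $P$ containing $x$. Thus $x$ has $f(x)=n-\ell(x)$ free edges to each of the other two classes.

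The *link* $L(x)$ is the bipartite graph whose vertices are the lines joined to $x$ by free edges, and whose edges are the free edges between them. Both sides have size $f(x)$. The ways to fill $x$ correspond to the perfect matchings of $L(x)$. In a bipartite graph, non-edges and non-neighbours always refer to pairs on opposite sides.

For a free edge $xy$, let $t(xy)$ be the number of triangles through $xy$ with all three edges free. This is the degree of $y$ in $L(x)$, and
$$t(xy)\ge n-\ell(x)-\ell(y).\tag{1}$$
Two lines lie in at most one common triangle of $P$. Hence distinct lines $x_1,\dots,x_j$ satisfy
$$\ell(x_1)+\dots+\ell(x_j)\le |P|+\binom j2.\tag{2}$$

**Observation 1.** *Filling a line $v$ adds at most $n$ triangles and raises the load of every other line by at most 1. It lowers $t(xy)$ by at most 2 for each edge $xy$ that stays free.*

Indeed, every other line lies in at most one new triangle. So each of $x$ and $y$ loses at most one free edge to the third class.

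**Classical results.** Consider a bipartite graph with both sides of size $f$. A *hole* is a pair $(A,B)$ of nonempty sets on opposite sides with $|A|+|B|=f+1$ and no edge between them.

**Proposition 1** (Frobenius–König). *Such a graph has a perfect matching if and only if it has no hole. In particular, it has one if every vertex has at most $f/2$ non-neighbours.*

The next statement is Theorem 1.2(i) of [4] with $\varepsilon=0.01$.

**Theorem 5** ([4, 6]). *Let $N$ be sufficiently large, and let $G$ be a tripartite graph with three classes of size $N$. Suppose that every vertex has the same number of neighbours in each of the other two classes, and that this number is at least $0.97N$. Then $G$ has a triangle decomposition.*

**Parameterized algorithms.** A family $\mathcal U$ of subsets of a set $F$ is *$d$-universal* if, for all disjoint $Y,Z\subseteq F$ with $|Y|+|Z|\le d$, some $X\in\mathcal U$ contains $Y$ and misses $Z$.

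**Proposition 2** (Naor, Schulman and Srinivasan [16]). *A $d$-universal family can be constructed in time $2^{O(d)}\cdot|F|^{O(1)}$.*

## 4 Reduction to two lines

This section proves Theorem 4. We begin with a sufficient condition that allows some lines to be full or heavily loaded.

**Lemma 1.** *For every $\gamma>0$ and all sufficiently large $n$, the following holds. If $P$ has order $n$, $|P|\le5n$, and $t(xy)\ge\gamma n$ for every free edge $xy$, then $P$ is completable.*

*Proof.* Let $Q$ consist of the 500 lines of largest load in each class. The loads in one class sum to $|P|$, so every line outside $Q$ has load at most $n/100$.

We fill the 1500 lines of $Q$ one at a time. By Observation 1, at every stage the square has at most $1505n$ triangles, and every free edge has $t(xy)\ge\gamma n-3000\ge\gamma n/2$.

Suppose that the next line $v$ cannot be filled. Then $L(v)$ has a hole $(A,B)$. A vertex of $A$ has degree at most $f(v)-|B|=|A|-1$ in $L(v)$, so $|A|>\gamma n/2$. Likewise $|B|>\gamma n/2$. All edges between $A$ and $B$ are used, each by a different triangle. Hence $\gamma^2n^2/4<1505n$, which is false for large $n$.

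So all lines of $Q$ can be filled. The remaining free edges form a tripartite graph on the lines outside $Q$, with classes of size $n-500$. Each vertex $x$ has exactly $f(x)\ge0.99n-1500$ neighbours in each of the other two classes. Theorem 5 decomposes this graph into triangles, which completes $P$. ∎

*Proof of Theorem 4.* Put $\gamma=\varepsilon/3$. Order the lines as $x_1,x_2,\dots$ so that their loads satisfy $\ell_1\ge\ell_2\ge\cdots$. We choose $u,v$ so that
$$\ell(x)+\ell(y)\le(1-\gamma)n\quad\text{for all non-parallel }x,y\notin\{u,v\}.\tag{3}$$

**Case 1:** $\ell_3+\ell_4\le(1-\gamma)n$. Then $\{u,v\}=\{x_1,x_2\}$ satisfies (3).

**Case 2:** $\ell_3+\ell_4>(1-\gamma)n$. Two of the lines $x_1,\dots,x_4$ are parallel. Let $u,v$ be the other two. Non-parallel lines $x,y\notin\{u,v\}$ cannot both be among $x_1,\dots,x_4$, so $\ell(x)+\ell(y)\le\ell_1+\ell_5$. Also,
$$\ell_2+\ell_3+\ell_4\ge\tfrac32(\ell_3+\ell_4)>\tfrac32(1-\gamma)n.$$
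By (2), for large $n$,
$$\ell_1+\ell_5\le\left(\tfrac52-3\gamma\right)n+10-\tfrac32(1-\gamma)n=\left(1-\tfrac32\gamma\right)n+10\le(1-\gamma)n.$$
So (3) holds.

If $P$ is completable, then $\{u,v\}$ is fillable. Conversely, fill $u$ and $v$ in any way, adding only triangles that contain one of them. The resulting square has at most $5n$ triangles, and no free edge meets $u$ or $v$. By (1), (3) and Observation 1, every free edge has $t(xy)\ge\gamma n-4\ge\gamma n/2$. Lemma 1 completes the square. ∎

## 5 Filling two lines

The results of this section hold for every order $n$.

### 5.1 Non-parallel lines

**Lemma 2.** *Let $u,v$ be non-parallel lines. Whether $\{u,v\}$ is fillable can be decided in polynomial time. If $u$ and $v$ are each fillable and $|P|\le2n-3$, then $\{u,v\}$ is fillable.*

*Proof.* Say that $u$ is a row and $v$ is a column. A triangle containing $u$ but not $v$ shares no edge with a triangle containing $v$ but not $u$. So if $uv$ is used, then $\{u,v\}$ is fillable exactly when $u$ and $v$ each are.

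Assume that $uv$ is free. Let $T$ be the set of symbols $s$ with $us$ and $vs$ free. Let $T_u$ consist of those $s\in T$ for which $L(u)$ has a perfect matching containing $vs$. Define $T_v$ likewise, using $L(v)$ and $us$. Then $\{u,v\}$ is fillable if and only if $T_u\cap T_v\ne\emptyset$. This can be tested with $O(n)$ matching computations.

Suppose that $u$ and $v$ are each fillable, so that $T_u$ and $T_v$ are nonempty, but $T_u\cap T_v=\emptyset$. We show that $|P|\ge2n-2$.

Take a perfect matching $M$ of $L(u)$, and let $vs_0\in M$. Let $B$ be the set of symbols reachable from $s_0$ by $M$-alternating paths in $L(u)-v$, including $s_0$ itself. For $s\in B$, switching along such a path gives a perfect matching of $L(u)-\{v,s\}$. Hence $B\cap T\subseteq T_u$. In particular $B$ misses $T_v$, so $1\le|B|\le f(u)-1$.

Every column $c\ne v$ of $L(u)$ with a neighbour in $B$ is matched by $M$ into $B\setminus\{s_0\}$. Therefore at least $f(u)-|B|$ columns of $L(u)-v$ have no neighbour in $B$. All edges between these columns and $B$ are used. This gives at least
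$$|B|\,(f(u)-|B|)\ge f(u)-1$$
triangles of $P$ that avoid $u$ and $v$ and have their symbol in $B$.

The same argument in $L(v)$ gives a set $B'$ of symbols with $B'\cap T\subseteq T_v$. It also gives at least $f(v)-1$ triangles that avoid $u$ and $v$ and have their symbol in $B'$. A symbol in $B\cap B'$ would lie in $T$, and hence in $T_u\cap T_v$. So the two families of triangles are disjoint. No triangle of $P$ contains both $u$ and $v$, and thus
$$|P|\ge\ell(u)+\ell(v)+(f(u)-1)+(f(v)-1)=2n-2.\qquad∎$$

### 5.2 Parallel lines

Now let $u,v$ be two rows, with $f=f(u)\ge g=f(v)$. The pair $\{u,v\}$ is fillable if and only if $L(u)$ and $L(v)$ have edge-disjoint perfect matchings.

Call a column–symbol edge *blocked* if it is used by a triangle containing neither $u$ nor $v$. The number of blocked edges is
$$b=|P|-2n+f+g.\tag{4}$$

Every non-edge of $L(u)$ is blocked or used in row $v$, and symmetrically for $L(v)$. The column–symbol edges used in one row form a matching. For a perfect matching $M$ of $L(v)$, let $M^+$ be the union of $M$ with the column–symbol edges used in row $v$. Then $M^+$ is a matching, and every non-edge of $L(u)-M$ is blocked or lies in $M^+$.

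Deleting a matching from $K_{p,q}$, where $p,q\ge1$, leaves at least
$$pq-\min\{p,q\}\ge p+q-2\tag{5}$$
edges.

**Lemma 3.** *If $|P|\le2n-4$ and every line of $P$ is fillable, then every pair of parallel lines is fillable.*

*Proof.* We keep the notation above. By (4), $b\le f+g-4$.

**Case 1:** *Some vertex $z$ of $L(u)$ is joined by blocked edges to at least $f-1$ vertices of $L(u)$.*

Since $u$ is fillable, $z$ has exactly one neighbour $w$ in $L(u)$. At most $b-(f-1)\le g-3$ blocked edges avoid $z$.

**Claim 1.** *$L(v)$ has a perfect matching that avoids the edge $zw$.*

*Proof of Claim 1.* Suppose not. Since $v$ is fillable, $zw$ is an edge of $L(v)$, and deleting it creates a hole $(A,B)$ with $z\in A$ and $w\in B$.

If $A=\{z\}$, then $w$ is the only neighbour of $z$ in both $L(u)$ and $L(v)$. So $w$ is the only neighbour of both $u$ and $v$ in $L(z)$. Then $z$ is not fillable, a contradiction.

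Otherwise, every pair between $A\setminus\{z\}$ and $B$ is blocked or used in row $u$. By (5), at least $(|A|-1)+|B|-2=g-2$ of these pairs are blocked. They all avoid $z$, again a contradiction. ⌟

Let $M$ be the matching from Claim 1. Delete the vertices $z$ and $w$ from $L(u)-M$. Both sides now have size $f-1$. By (5), a hole in this graph would give at least $f-2\ge g-2$ blocked edges avoiding $z$. So the graph has a perfect matching. Adding $zw$ gives a perfect matching of $L(u)$ disjoint from $M$.

**Case 2:** *There is no such vertex $z$.*

Suppose that $\{u,v\}$ is not fillable. Then for every perfect matching $M$ of $L(v)$, the graph $L(u)-M$ has a hole $(A,B)$, where $A$ consists of columns and $B$ of symbols.

Put $a=\min\{|A|,|B|\}$. If $a=1$, the vertex on the smaller side would be as in Case 1. So $a\ge2$. At most $a$ of the pairs between $A$ and $B$ lie in $M^+$. Hence the number of blocked pairs between $A$ and $B$ is at least
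$$a(f+1-a)-a=2f-4+(a-2)(f-a-2).$$
The last product is nonnegative, because $a\ge3$ implies $f\ge2a-1\ge a+2$. Since $b\le f+g-4\le2f-4$, equality holds throughout. We conclude that:

1. $g=f$;
2. every blocked edge joins $A$ to $B$;
3. exactly $a$ edges of $M^+$ join $A$ to $B$, and all other pairs between $A$ and $B$ are blocked.

As $|A|,|B|\ge2$, the set $A\cup B$ is exactly the set of ends of blocked edges. **Thus the hole $(A,B)$ does not depend on $M$.**

Fix one $M$. Since $L(u)$ has a perfect matching, it has an edge $cs$ with $c\in A$ and $s\in B$. This edge belongs to $M$. The number of edges of $M^+$ meeting $A\cup B$ is at most $|A|+|B|-a\le f-1$, while $|M|=f$. So some edge $c's'\in M$ avoids $A\cup B$.

The pairs $cs'$ and $c's$ are not blocked, by item 2. They are not used in row $u$, because $c$ and $s$ are vertices of $L(u)$. Hence they are edges of $L(v)$, and
$$M'=(M\setminus\{cs,c's'\})\cup\{cs',c's\}$$
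is a perfect matching of $L(v)$. But $cs$ is an edge of $L(u)-M'$, so $(A,B)$ is not a hole of that graph. This is a contradiction. ∎

### 5.3 Algorithm for parallel lines

**Lemma 4.** *If $|P|\le2n+k$ with $k\ge0$, then whether two given parallel lines are fillable together can be decided in time $2^{O(\sqrt k)}\cdot n^{O(1)}$.*

*Proof.* We keep the notation of Section 5.2. By (4), $L(u)$ has at most $b+f\le k+3f$ non-edges. Define a set $W$ of vertices of $L(u)$ as follows.

- If $f\le8\sqrt k+60$, let $W$ be the set of all vertices of $L(u)$.
- Otherwise, let $W$ be the set of vertices with more than $f/4$ non-neighbours in $L(u)$. Then
$$|W|\le\frac{2(k+3f)}{f/4}\le\sqrt k+24\le\frac f2-2.$$

In both cases $|W|\le16\sqrt k+120$. Let $F$ be the set of edges of $L(u)$ that meet $W$.

**Claim 2.** *The pair $\{u,v\}$ is fillable if and only if there are a perfect matching $M$ of $L(v)$ and a matching $N\subseteq F\setminus M$ that covers $W$.*

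*Proof of Claim 2.* Given disjoint perfect matchings of the two links, restrict the one in $L(u)$ to $F$. Conversely, let $M$ and $N$ be given. If $W$ contains all vertices of $L(u)$, then $N$ is perfect. Otherwise, delete the ends of $N$ from $L(u)-M$. The sides of the remaining graph have size $h\ge f-|W|\ge f/2+2$. Every vertex has at most $f/4+1\le h/2$ non-neighbours. By Proposition 1, $N$ extends to a perfect matching of $L(u)-M$. ⌟

Construct a $2|W|$-universal family $\mathcal U$ on $F$. For each $X\in\mathcal U$, test whether

- $L(v)-X$ has a perfect matching, and
- $X$ contains a matching that covers $W$.

The second test is a maximum-weight matching computation in which the weight of an edge is its number of ends in $W$. Accept if some $X$ passes both tests.

If the algorithm accepts, then $\{u,v\}$ is fillable by Claim 2. Conversely, let $M$ and $N$ be as in Claim 2. The sets $N$ and $M\cap F$ are disjoint, and each has at most $|W|$ edges. So some $X\in\mathcal U$ contains $N$ and misses $M$, and this $X$ passes both tests. The running time follows from Proposition 2. ∎

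## 6 Sparse Completion: Putting all together

Let $n_0$ be large enough for Theorem 4 with $\varepsilon=1/6$. The theorem then applies to all squares of order $n\ge n_0$ with at most $7n/3$ filled cells.

*Proof of Theorem 2.* Necessity is clear. Suppose that $|P|\le2n-4$ and every line is fillable. Let $u,v$ be the lines given by Theorem 4. The pair $\{u,v\}$ is fillable, by Lemma 2 if the lines are not parallel and by Lemma 3 if they are. Hence $P$ is completable. ∎

*Proof of Theorem 3.* Orders below $n_0$ are handled by exhaustive search. Otherwise $|P|\le2n+k\le7n/3$, and we compute the lines $u,v$ of Theorem 4. We then decide whether $\{u,v\}$ is fillable, using Lemma 2 or Lemma 4. By Theorem 4, this decides whether $P$ is completable. ∎

## 7 Conclusion

For large orders, single lines decide completability up to $2n-4$ filled cells, and the problem remains fixed-parameter tractable above $2n$. We now show that these bounds are in the right place, and then list some questions.

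### 7.1 Tightness of results

**Theorem 6.** *For every $n\ge8$ there is an uncompletable partial Latin square of order $n$ with $2n-3$ filled cells in which every line is fillable.*

*Proof.* Write cells as triples (row, column, symbol). Let $\pi$ be a cyclic permutation of $J=\{3,5,6,\dots,n\}$. Let $P$ consist of
$$(1,j,j)\ \ (4\le j\le n),\qquad(2,j,\pi(j))\ \ (j\in J),\qquad(3,1,2),\ (4,2,1),\ (5,2,2).$$
Then $|P|=2(n-3)+3=2n-3$.

Row 1 can be filled in exactly one way, by $(1,1,1),(1,2,3),(1,3,2)$. Row 2 can be filled in exactly one way, by $(2,1,1),(2,2,4),(2,4,2)$. Both fillings put symbol 1 in column 1, so $P$ is not completable.

Every other line $x$ has load at most 2. In $L(x)$, we first match rows 1 and 2 if they occur.

- If $x$ is column 1 or 2, match them to symbols 3 and 4, respectively.
- If $x$ is column 3 or 4, only one of them occurs. Match it to symbol 2.
- If $x$ is one of the symbols $1,\dots,4$, do the same with columns and symbols interchanged.

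Rows 1 and 2 occur in no other link. What remains of $L(x)$ has sides of size at least $n-4\ge4$, and each vertex has at most two non-neighbours. By Proposition 1, $x$ is fillable. ∎

**Theorem 7.** *For every $\varepsilon>0$, completability is NP-complete for partial Latin squares of order $n$ with at most $2n+n^\varepsilon$ filled cells. Moreover, 3-SAT with $m$ clauses reduces in polynomial time to Sparse Completion with $k=64m^2\le n/3$.*

*Proof.* Membership in NP is clear. Take a formula with $m$ clauses, each with three literal occurrences. We first build a bipartite graph $\Gamma$, whose two sides we call columns and symbols.

*Variables.* For a variable with $d\ge1$ occurrences, take a cycle $w_0w_1\dots w_{4d-1}$. Vertices with even index are columns, and the others are symbols. The perfect matching containing $w_0w_1$ represents *true*, and the other one represents *false*.

For the $j$th occurrence, $0\le j<d$, *mark* the edge $w_{4j+1}w_{4j+2}$ if the literal is positive, and $w_{4j+2}w_{4j+3}$ if it is negative. A marked edge then belongs to the chosen matching exactly when its literal is false. Ends of different marked edges are distinct and non-adjacent.

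*Clauses.* For a clause with marked edges $c_1s_1,c_2s_2,c_3s_3$, add two new symbols adjacent to $c_1,c_2,c_3$, and two new columns adjacent to $s_1,s_2,s_3$. Every perfect matching on these ten vertices uses exactly one marked edge, and each of the three can be the one used.

Let $V_1$ be the set of vertices on the cycles. Let $V_2$ consist of the ends of the marked edges and the new vertices. Then $\Gamma[V_1]$ is the disjoint union of the cycles, and $\Gamma[V_2]$ is the disjoint union of the clause gadgets. So the formula is satisfiable if and only if $\Gamma[V_1]$ and $\Gamma[V_2]$ have edge-disjoint perfect matchings. Each side of $\Gamma$ has $N=8m$ vertices.

*The square.* Choose $n\ge3N^2$, large enough for Lemma 1 with $\gamma=1/2$. Regard the vertices of $\Gamma$ as columns and symbols of an empty square of order $n$.

For $i=1,2$ in turn, fill row $i$ according to a perfect matching between the columns outside $V_i$ and the symbols outside $V_i$. We forbid pairs with both ends in $\Gamma$. For $i=2$ we also forbid the pairs used in row 1. The sides have size at least $n-N$, and each vertex lies in at most $N+1$ forbidden pairs. So these matchings exist by Proposition 1.

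Finally, for each non-edge $cs$ of $\Gamma$, take a new empty row and put symbol $s$ in column $c$ of that row. The result is a partial Latin square $P$ with $|P|\le2n+N^2$, in which the link of row $i$ is exactly $\Gamma[V_i]$.

If $P$ is completable, then the two links have disjoint perfect matchings, so the formula is satisfiable. Conversely, if it is satisfiable, fill rows 1 and 2. The square still has at most $2n+N^2\le5n$ cells, and every other line has load at most $N+2$. By (1), every free edge has $t(xy)\ge n-2N-4\ge n/2$. Lemma 1 completes the square.

This proves the second statement, with $k=N^2$. Choosing in addition $n\ge N^{2/\varepsilon}$ gives $N^2\le n^\varepsilon$, which proves the first. ∎

In particular, replacing $O(\sqrt k)$ by $o(\sqrt k)$ in Theorem 3 would give a $2^{o(m)}$-time algorithm for 3-SAT. We state this only as a reduction and attach no complexity hypothesis to it.

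### 7.2 Open questions

Theorem 1 holds for every order, while our use of Theorem 5 requires $n$ to be large.

**Open Question 1.** Does Theorem 2 hold for all $n$, apart from a short list of small exceptions? Can a completion be constructed within the time bound of Theorem 3?

No line needs to be checked up to $n-1$ cells, single lines suffice up to $2n-4$ cells, and pairs of lines suffice up to $(5/2-\varepsilon)n$ cells. We do not know whether the last bound is sharp.

**Open Question 2.** Is there a constant $c$ such that a square with at most $3n-c$ filled cells is completable whenever every pair of its lines is fillable?
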